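# Bin Packing with Queues via a Multiscale Penalized Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Packets waiting for a transmission frame, parcels waiting for a container, and jobs waiting for a server all lead to bin packing with queues. In the basic model, items with i.i.d. sizes arrive at rate $\lambda$, and one unit bin per time step carries away any set of waiting items that fits. The objective is to keep the queue small. Let $\rho$ be the load and $h=1/(1-\rho)$. For uniform sizes, Shah and Tsitsiklis (2008) proved that every policy has mean queue size $\Omega(h\log h)$, and gave a policy that achieves $O(h\log^{3/2}h)$. In this paper we close the gap. For *every* size distribution on $(0,1]$, we give a policy whose expected queue size is at most $C\lambda h\log(2h)$ at all times, where $C$ is an absolute constant. The optimal mean waiting time is therefore $\Theta(h\log h)$, both for uniform sizes and in the worst case over distributions. Our policy builds on the penalized-Lagrangian method of Gupta and Radovanović for online bin packing. We replace their level-by-level penalty with one that acts on all scales of item size at once.

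## 1. Introduction

In many packing systems the bins run on a timetable and the items wait. The operator loads each bin from the items on hand, and the rest stay in a queue. Here are three examples.

1. **Bandwidth packing:** Messages with different bandwidth needs share a slotted channel. Each time slot is a bin.
2. **Freight consolidation:** Parcels collect at a terminal from which one container leaves each day.
3. **Batch computing:** Jobs of equal duration and different memory needs share a server.

In each case a stock of waiting items is useful, because it lets the operator fill bins more tightly. The question is how large this stock must be.

**Stability:** The first studies of the model asked which arrival rates can be sustained (Coffman and Stolyar 2001, Gamarnik 2004). The capacity of the system is set by the number of bins per item in an optimal offline packing. The load $\rho$ is the arrival rate divided by this capacity.

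**Heavy traffic:** As $\rho\to1$, an ordinary single-server queue grows in proportion to $h=1/(1-\rho)$. Packing is harder when there is a continuum of sizes, since items must also wait for suitable partners. For uniform sizes, packing large batches offline gives a queue of order $h^2$. Shah and Tsitsiklis (2008) showed that the best possible order lies between $h\log h$ and $h\log^{3/2}h$. We know of no later improvement to either bound.

This leaves two questions. *What is the optimal order for uniform sizes? Can that order be guaranteed for every size distribution?* We show that the optimal order is $h\log h$, and that the second answer is yes. The distribution may have atoms or arbitrarily small items, and its optimal packings may leave bins partly empty. The constant in our bound on the mean waiting time does not depend on the distribution.

## 2. Model Notation and Definitions

Items arrive as a Poisson process of rate $\lambda>0$. Their sizes $S_1,S_2,\dots$ are i.i.d. with distribution $F$ on $(0,1]$ and are seen on arrival. At each time $t=1,2,\dots$ one bin of capacity $1$ is available. The system starts empty, and $Q(t)$ is the number of items present at time $t$.

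**Policies:** At each integer time, a policy selects waiting items of total size at most $1$, and these items leave. A policy may be randomized and may use $F$ and $\lambda$. It cannot see future arrivals.

**Load:** Let $\mathrm{OPT}$ denote the least number of bins that hold a list of items. Define
$$b(F)=\lim_{N\to\infty}\frac{\mathbf E\,\mathrm{OPT}(S_1,\dots,S_N)}{N},\qquad \rho=\lambda\, b(F),\qquad h=\frac1{1-\rho}.$$
The limit exists by subadditivity, and $b(F)\ge \mathbf E S_1$. We assume $\rho<1$.

**Metric:** We bound $\sup_t\mathbf E Q(t)$. This also bounds the long-run mean queue size and, after division by $\lambda$, the mean waiting time. Our benchmark is the following result.

**Theorem 1 (Shah and Tsitsiklis 2008).** *Let $F$ be uniform on $[0,1]$, so that $\lambda=2\rho$. As $\rho\to1$, the mean queue size is $\Omega(h\log h)$ under every policy, and $O(h\log^{3/2}h)$ under some policy.*

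**Two standard tools:** A *pattern* for a finite list $I$ is a multiset of sizes occurring in $I$, with repetitions allowed and total at most $1$. Let $\mathrm{LP}(I)$ be the value of the Gilmore–Gomory linear program, which covers $I$ fractionally by as few patterns as possible.

**Fact 1 (Hoberg and Rothvoss 2017).** *There is an absolute constant $C_0$ such that $\mathrm{OPT}(I)\le \mathrm{LP}(I)+C_0\log(2+\mathrm{LP}(I))$ for every finite list $I$.*

**Fact 2 (Kingman 1962).** *Let $Z_0=0$ and $Z_p=(Z_{p-1}+X_p)^+$, where the $X_p$ are i.i.d. with mean at most $-\delta<0$. Then $\mathbf EZ_p\le \mathrm{Var}(X_1)/(2\delta)$ for all $p$.*

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $e_y$ is a coordinate vector, and $\mathbf 1$ is the all-ones vector.

## 3. Prior Work and Our Contributions

**Packing with queues:** Coffman and Stolyar (2001), Gamarnik (2004), and Gamarnik and Squillante (2005) study rules such as Best Fit and First Fit, mainly their stability. With finitely many sizes, MaxWeight (Tassiulas and Ephremides 1992) gives a queue of order $h$, with a constant that depends on the distribution. Psychas and Ghaderi (2019) study throughput for general sizes in a multi-server version. Lu, Ren and Liu (2026) study competitive ratios when delay is priced. The closest work is Theorem 1, whose policy packs at most two items per bin.

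**Static packing and planar matching:** Stochastic bin packing is closely tied to matching random points whose coordinates are size and arrival time. Bounding the largest displacement in both coordinates costs a factor $\log^{3/2}$ in the product of the two bounds (Leighton and Shor 1989). Bounding one coordinate only on average reduces this to a factor $\log$. The latter result is Shor's matching theorem (see Talagrand 2021), and it suggests the answer proved here. Shor (1991) obtained the corresponding improvement for online packing of uniform items into bins that never depart. Rhee and Talagrand (1993) used ordered matching to treat general distributions in that setting. These results bound the number of bins used and do not bound the time that items wait.

**Penalized Lagrangians:** Gupta and Radovanović (2020) pack each item so as to minimize the number of bins plus a convex penalty on the inventory of partly filled bins. The gradient of the penalty acts as a vector of dual prices. Their analysis bounds the expected one-step change of this Lagrangian and sums over time, in the drift-plus-penalty style of Neely (2010). They also interpret the rule as mirror descent (Beck and Teboulle 2003) with an entropy regularizer. We take this method from their paper, which does not study the queueing model.

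**Multiscale methods:** Entropies summed over scales were used for the $k$-server problem by Bubeck et al. (2018). Bansal and Feldheim (2022) balance loads on graphs through a hierarchy of scales. Our Lemma 1 is a Littlewood–Paley estimate of the classical kind (Stein 1970). The grouping of sizes in Section 5 follows Fernandez de la Vega and Lueker (1981) and Karmarkar and Karp (1982).

### 3.1. Main Ideas and Results

Divide the sizes into about $h$ groups of equal probability. We can afford to misplace a fraction $O(1/h)$ of the items. With a separate penalty for each group, the drift argument then calls for a stock of order $h$ *per group*, and hence $h^2$ in total. This is the trade-off in the bounded-inventory theorem of Gupta and Radovanović.

A separate penalty ignores the fact that an item can use any larger slot. Because of this fact, the dual prices are monotone in size, so their increments form a probability vector. We smooth this vector at every scale and sum the entropies of the smoothed vectors. The resulting regularizer is convex enough to make the drift small. Its gradient, which determines the stock, is only logarithmic per group in mean square.

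Our results are as follows.

1. **An online balancing algorithm:** In Section 4, items arrive in $n$ ordered columns and must be paired with slots in the same or a higher column. Our algorithm misplaces $O(1)$ items per $n$ arrivals on average. On every sample path, it keeps the root-mean-square imbalance of the columns at most $2+\log n$. (Theorems 2 and 3)
2. **A bound for every distribution:** In Section 5 we turn this algorithm into a packing policy with $\mathbf EQ(t)\le C\lambda h\log(2h)$ for all $F$, all $\rho<1$ and all $t$. (Theorem 4)
3. **The optimal order:** Together with the lower bound in Theorem 1, this shows that the optimal order is $h\log h$. (Corollary 1)

## 4. Online Balancing of Items and Slots

Section 4.1 defines the balancing problem and its Lagrangian. Section 4.2 gives the algorithm and its guarantees, and Section 4.3 proves the first of them. The other proofs are in Appendix A.

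### 4.1. Preliminaries

#### 4.1.1. The balancing problem

There are $n\ge3$ columns, arranged in a cycle. Indices are taken modulo $n$, and edge $y$ joins column $y$ to column $y+1$. Columns hold *items* and *slots*, and the slots in a column stand in a line. Whenever a column holds both kinds, an item is paired with the front slot and both are removed. Let $x_y$ be the number of items minus the number of slots in column $y$. Initially all columns are empty.

Each *round* has three steps.

1. A new slot joins the back of the line in every column.
2. Then $n$ items arrive, in independent uniformly random columns $U_1,\dots,U_n$.
3. The algorithm performs any number of *shifts*.

A shift across edge $y$ is allowed when $x_y>x_{y+1}$. If $x_y\ge1$, it moves an item from column $y$ to column $y+1$. Otherwise $x_{y+1}\le-1$, and it moves the last slot of column $y+1$ to the back of column $y$. In both cases $x$ becomes $x-e_y+e_{y+1}$.

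An item or slot that crosses edge $n$ becomes *marked*, and a pair is marked if either member is. Unmarked items only move up and unmarked slots only move down. Hence:

> In an unmarked pair, the item arrived in a column no higher than the one in which the slot was created.

Let $W$ be the number of shifts across edge $n$ so far. We want both $W$ and $x$ to be small.

#### 4.1.2. The penalized Lagrangian

After step 2 we have $\sum_yx_y=0$. Define
$$c_y=W+\sum_{i=y+1}^n x_i\quad(1\le y\le n),\qquad (\partial f)_y=f_{y-1}-f_y .$$
Then $x=\partial c$. A shift across edge $y$ replaces $c$ by $c+e_y$, and this includes the case $y=n$. Steps 1 and 2 together add $\sigma^{U_1}+\dots+\sigma^{U_n}$ to $c$, where
$$\sigma^U_y=\mathbf 1\{U>y\}-\frac{n-y}{n}.$$
For uniform $U$ we have
$$\mathbf E\sigma^U=0,\qquad \|\sigma^U\|_\infty\le1,\qquad \partial\sigma^U=e_U-\tfrac1n\mathbf 1. \tag{1}$$

Let $D=(\partial^{\mathsf T}\partial)^{1/2}$. This is a symmetric circulant matrix with eigenvalues $d_j=2\sin(\pi j/n)$ for $0\le j<n$. Put $P_s=e^{-sD}$. For $s>0$,
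$$P_s=\int_0^\infty \frac{s}{2\sqrt\pi}\,r^{-3/2}e^{-s^2/(4r)}\,e^{-rD^2}\,dr .$$
Each $e^{-rD^2}$ is a transition matrix of the continuous-time random walk on the cycle, so $P_s$ is doubly stochastic. It averages over about $s$ neighbouring columns.

Let $\Delta$ be the set of probability vectors on the $n$ edges. For $\mu\in\Delta$ put
$$u_\mu(s)=P_s(\mathbf 1+n\mu).$$
The entries of $u_\mu(s)$ are at least $1$ and sum to $2n$. They tend to $2$ exponentially fast in $s$, uniformly in $\mu$, so the integrals below converge. Set $m=1+\log n$ and $\varphi(v)=v\log(v/2)-v+2$. Our regularizer is
$$R(\mu)=\frac mn\int_0^\infty\sum_y\varphi\big(u_\mu(s)_y\big)\,ds .$$
It is nonnegative, strictly convex and invariant under rotations of the cycle. It vanishes at the uniform vector. Its derivative in directions that sum to zero is represented by
$$\nabla R(\mu)=m\int_0^\infty P_s\log\big(u_\mu(s)/2\big)\,ds ,$$
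where the logarithm is taken entrywise.

The penalized Lagrangian is
$$\mathcal L(c)=\max_{\mu\in\Delta}\ \big\{\langle\mu,c\rangle-R(\mu)\big\}.$$
Since $\mathcal L(c+\alpha\mathbf 1)=\mathcal L(c)+\alpha$, it equals the objective $W$ plus a convex penalty that depends only on $x$. Appendix B writes this penalty in exponential form.

The value $\mathcal L(c)$ lies between the mean and the maximum of the entries of $c$. Also $|c_y-W|\le\|x\|_1/2$. Therefore
$$|\mathcal L(c)-W|\le\tfrac12\|x\|_1,\qquad\text{and}\qquad |\mathcal L(c+f)-\mathcal L(c)|\le\|f\|_\infty\ \text{ for all } f. \tag{2}$$

For $\mu\in\Delta$ define
$$J_y=\max_i\big(c-\nabla R(\mu)\big)_i-\big(c-\nabla R(\mu)\big)_y\ \ge 0. \tag{3}$$
By the first-order optimality condition, $\mu$ is the unique maximizer in $\mathcal L(c)$ if and only if $\mu_yJ_y=0$ for all $y$. In that case $J$ is the vector of fractional shifts that the Lagrangian calls for.

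### 4.2. The Primal-Dual algorithm for balancing

> **Algorithm 1.** In step 3 of each round:
>
> 1. Find the maximizer $\mu$ in $\mathcal L(c)$, and compute $J$ from (3).
> 2. While some edge $y$ has $J_y\ge1$ and $x_y>x_{y+1}$, choose such an edge uniformly at random, shift across it, and decrease $J_y$ by $1$.

The loop ends because $\sum_yJ_y$ decreases by $1$ each time. If $J_y\ge1$, then $\mu_y=0$, and replacing $c$ by $c+e_y$ leaves the maximum in (3) unchanged. So $\mu$ remains the maximizer, (3) remains valid, and **the shifts do not change $\mathcal L(c)$**. No shift can decrease $\mathcal L$, so every action of the algorithm minimizes the Lagrangian.

**Computation:** Each round requires one smooth concave maximization in $n$ variables. We assume that it is solved exactly.

**Performance analysis:** Put $M=2+\log n$, so that $M\ge3$.

**Theorem 2 (Imbalance and cost).** *Under Algorithm 1, the following hold at the end of every round $\tau$.*

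*(a) On every sample path, $\|x\|\le M\sqrt n$. In particular, the number $\|x\|_1$ of unpaired items and slots is at most $Mn$.*

*(b) The law of $x$ is invariant under rotations.*

*(c) $\mathbf EW\le 2\tau+Mn/2$.*

For the queueing application we must also rule out long bursts of marked pairs and long waits by slots. A slot created in round $\tau$ has *age* $a$ at the end of round $\tau+a$.

**Theorem 3 (Delays).** *Let $g\ge2$ be an integer. Under Algorithm 1 the following hold.*

*(a) Suppose that the item of each marked pair joins an overflow line, and that up to $3g$ items are removed from this line after every $g$-th round. Then the expected length of the line just after any removal is at most $3Mn$.*

*(b) For $a\ge1$, the slot created in a given round and column is unpaired at age $a$ with probability at most $36M^2/a^2$.*

*(c) At the end of any given round, the number of unpaired slots of age at least $g$ is at most $64M^2n/g+Y$, where $Y\ge0$ and $\mathbf EY^3\le 9M^2n^3e^{-g/8}$.*

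### 4.3. Proof of Theorem 2

The proof rests on two properties of $R$, both proved in Appendix A. The first controls the state and the second controls the drift.

**Lemma 1.** *For every $\mu\in\Delta$, $\ \|\partial\nabla R(\mu)\|\le m\sqrt n$.*

**Lemma 2.** *For every $c\in\mathbb R^n$ and uniform $U$, $\ \mathbf E\,\mathcal L(c+\sigma^U)\le\mathcal L(c)+2/n$.*

(a) Consider the end of a round, and put $z=\partial\nabla R(\mu)$. By (3), the vector $c+J-\nabla R(\mu)$ is constant. Hence $x-z=-\partial J$. The loop has ended, so every edge has $J_y<1$ or $x_y\le x_{y+1}$. Summation by parts gives
$$\langle x,x-z\rangle=\sum_yJ_y(x_y-x_{y+1})\le\sum_y(x_y-x_{y+1})^+=\frac12\sum_y|x_y-x_{y+1}|\le\|x\|_1\le\sqrt n\,\|x\|.$$
By Lemma 1, $\|x\|\le\|z\|+\sqrt n\le M\sqrt n$.

(b) The vector $x$ determines $c$ up to an additive constant, and such a constant affects neither $\mu$ nor $J$. Since $R$ is rotation invariant, rotating $x$ rotates $\mu$ and $J$. The initial state, the law of the arrivals, and the random choice of edge are all invariant under rotation. The claim follows by induction on the rounds.

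(c) Add the vectors $\sigma^{U_i}$ to $c$ one at a time and apply Lemma 2 to each. Shifts do not change $\mathcal L$, so its expectation grows by at most $2$ per round. It starts at $\mathcal L(0)=0$. Now apply (2) and part (a). $\square$

## 5. Bin Packing with Queues for Arbitrary Distributions

The policy works in periods of length $T$. We pack a fixed list of slots into bins once, and create a fresh copy of this *template* in each period. Algorithm 1 assigns items to the slots. A bin may leave once all of its slots have been paired.

A bin with many small slots could be held up by any one of them. To prevent this, we treat each dyadic range of sizes separately, and create more slots per column per period for the smaller sizes.

### 5.1. The template

Fix an integer $T\ge3$. For $k\ge0$, *class $k$* consists of the sizes in $(2^{-k-1},2^{-k}]$. Let $\lambda_k$ be its arrival rate. Then
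$$\sum_k\lambda_k2^{-k}\le2\lambda\,\mathbf ES_1\le2. \tag{4}$$
Define
$$\ell_k=2+k+\log T,\qquad g_k=\big\lceil 64\cdot2^{k/2}\ell_k\big\rceil .$$

Call class $k$ *heavy* if $\lambda_kT\ge g_k$, and *light* otherwise. Only finitely many classes are heavy. A heavy class is given $n_k=\lfloor\lambda_kT/g_k\rfloor+2\ge3$ columns, and we put $M_k=2+\log n_k$. Then
$$\lambda_kT+g_k\le n_kg_k\le3\lambda_kT,\qquad n_k\le2^kT,\qquad M_k\le\ell_k\le\frac{2^{-k/2}}{64}\,g_k. \tag{5}$$
The bound on $n_k$ uses $\lambda_k\le2^{k+1}$, which follows from (4).

For a heavy class, let $F_k$ be the conditional distribution function of its sizes and $q_k$ the quantile function. An item of size $S$ draws a label $V$ uniformly from $[F_k(S-),F_k(S)]$ and is assigned to column $\lceil n_kV\rceil$. The columns of successive items are independent and uniform. An item in column $y$ has size at most $q_k(y/n_k)$ almost surely.

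The template has two parts.

- **Main slots:** For each heavy class $k$ and each column $y\le n_k$, there are $g_k$ slots of capacity $q_k(y/n_k)$.
- **Spare slots:** For each class $k$, there are $3g_k$ slots of capacity $2^{-k}$.

**Lemma 3.** *There is an absolute constant $A$ with the following property. For every $T\ge3$, the main slots can be packed in $H_1$ bins and the spare slots in $H_2$ bins, where*
$$H_1+H_2+1\le\rho T+A\log T,\qquad H_2\le A\log T .$$

Let $T$ be the least integer with $T\ge3$ and $T\ge2Ah\log T$. Then
$$T=O(h\log(2h)),\qquad H_1+H_2+1\le T,\qquad H_2\le T/2. \tag{6}$$

### 5.2. The packing policy

For $p\ge1$, *epoch $p$* takes place at time $pT$, just after the bin of that time has left. *Period $p$* consists of the times $pT+1,\dots,(p+1)T$. Each class has a first-in-first-out buffer for new arrivals, and an overflow line. Each heavy class runs its own instance of Algorithm 1. Placing an item in a slot is only bookkeeping: the item remains in the system until its bin is dispatched.

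> **Algorithm 2.** At epoch $p$, create copy $p$ of the template and do the following.
>
> 1. For each heavy class $k$, take $n_kg_k$ items from the buffer. If there are too few, add dummy items with independent uniform columns. Use these items to play $g_k$ rounds of Algorithm 1. The slots created in these rounds are the main slots of class $k$ in copy $p$.
> 2. Whenever a pair forms, put its item in its slot if the item is real and the pair is unmarked. Otherwise leave the slot empty, and send the item, if it is real, to the overflow line of its class.
> 3. Move the buffer of each light class to its overflow line.
> 4. For each $k$, move up to $3g_k$ items from the overflow line to the spare slots.
>
> Dispatch the spare bins at the first $H_2$ times of period $p$. Call a main bin *ready* if all its slots have been paired. At each of the other $T-H_2$ times, dispatch a ready main bin with the lowest copy number, if there is one.

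By the observation in Section 4.1.1, every item fits in the slot that receives it. So the policy is feasible. The positions of the dummies depend only on arrival times. Hence each heavy class supplies independent uniform columns to Algorithm 1, and Theorems 2 and 3 apply.

**Theorem 4 (Queue size).** *There is an absolute constant $C$ such that, for every distribution $F$ on $(0,1]$ and every $\lambda$ with $\rho<1$, Algorithm 2 satisfies*
$$\mathbf EQ(t)\le C\,\lambda\,h\log(2h)\qquad\text{for all }t\ge0 .$$

The lower bound of Theorem 1 now gives the following.

**Corollary 1.** *For uniform sizes, the optimal mean queue size is $\Theta(h\log h)$ as $\rho\to1$. The supremum over $F$ of the optimal mean waiting time at load $\rho$ is also $\Theta(h\log h)$.*

### 5.3. Proof of Theorem 4

We show that $\mathbf EQ(t)\le102\lambda T$, which suffices by (6). This is clear for $t<T$. For later times, the main task is to bound how long a main bin stays in the system.

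**Step 1: the number of main bins present.** Just after epoch $p$, let $K_p$ be the number of main bins created and not yet dispatched. Let $B_p$ be the number of these that are not ready.

An unready bin from a copy before $p$ contains an unpaired slot of some class $k$ whose age is at least $g_k$. Apply Theorem 3(c) to each heavy class, and write $Y_{p,k}$ for its error term. Then
$$B_p\le H_1+\sum_{k\text{ heavy}}\frac{64M_k^2n_k}{g_k}+Y_p,\qquad\text{where } Y_p=\sum_{k\text{ heavy}}Y_{p,k}.$$
By (4) and (5),
$$\sum_{k\text{ heavy}}\frac{64M_k^2n_k}{g_k}=64\sum_{k\text{ heavy}}\Big(\frac{M_k}{g_k}\Big)^2n_kg_k\le\frac{3T}{64}\sum_k\lambda_k2^{-k}\le T .$$
Also $M_k\le e^{\ell_k}$, $n_k\le e^{\ell_k}$ and $g_k\ge64\ell_k$. Thus $\mathbf EY_{p,k}^3\le9e^{-3\ell_k}\le e^{-3k}$. By Minkowski's inequality,
$$B_p\le2T+Y_p,\qquad \mathbf EY_p^3\le8 .$$

Bins become ready only at epochs. So period $p$ dispatches exactly $\min\{K_p-B_p,\,T-H_2\}$ main bins. By (6),
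$$K_{p+1}=H_1+\max\{B_p,\ K_p-(T-H_2)\}\le\max\{3T+Y_p,\ K_p-1\}.$$
Since $K_1\le T$, induction gives $K_p\le3T+\max_{0\le j\le p-2}(Y_{p-1-j}-j)^+$, where an empty maximum is $0$. For $v\ge1$, the union bound and Markov's inequality yield
$$\Pr(K_p>3T+v)\le\sum_{j\ge0}\frac{8}{(v+j)^3}\le\frac{12}{v^2}. \tag{7}$$

**Step 2: the delay of one main bin.** Fix a main bin of copy $p$ and an integer $i\ge1$. A main slot of class $k$ has capacity greater than $2^{-k-1}$. So the sum of $2^{-k}$ over the slots of this bin is at most $2$.

If the bin is not ready after epoch $p+i$, then one of its slots, of some class $k$, was unpaired at age $ig_k$. By Theorem 3(b) and (5), this has probability at most
$$\sum_{\text{slots}}\frac{36M_k^2}{i^2g_k^2}\le\frac{36}{64^2\,i^2}\sum_{\text{slots}}2^{-k}\le\frac1{i^2}.$$

Once the bin is ready, it can be preceded only by bins of copies $1,\dots,p$. There are at most $K_p$ of these, including the bin itself. Each period has at least $T/2$ dispatch times for main bins. So if the bin is ready after epoch $p+i$ and $K_p\le(i+6)T/2$, it has left by epoch $p+2i+6$. Applying (7) with $v=iT/2$, we obtain
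$$\Pr(\text{the bin is present after epoch }p+2i+6)\le\frac1{i^2}+\frac{48}{i^2T^2}\le\frac7{i^2}.$$

This bound is uniform in $p$. At any fixed time, the expected number of copies present of a given main bin of the template is therefore at most
$$8+2\sum_{i\ge1}\frac7{i^2}\le32. \tag{8}$$

**Step 3: counting items.** Fix $t\ge T$. An item of a heavy class $k$ is in one of the following places.

| Location | Bound on the expected number | Reason |
|---|---|---|
| Arrived since the last epoch | $\lambda_kT$ | Poisson arrivals |
| Left in the buffer at the last epoch | $\lambda_kT/(2g_k)\le\lambda_kT$ | Fact 2 and (5) |
| In a column or in the overflow line | $4M_kn_k\le\lambda_kT$ | Theorems 2(a), 3(a), and (5) |
| In a spare bin | $3g_k\le3\lambda_kT$ | Spare bins leave within their period |
| In a main bin | $32n_kg_k\le96\lambda_kT$ | (8) and (5) |

These bounds add up to $102\lambda_kT$.

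For a light class, the overflow line receives a Poisson number of items with mean $\lambda_kT<g_k$ at each epoch, and releases up to $3g_k$. By Fact 2, its expected length after any epoch is at most $\lambda_kT$. An item present at time $t$ was either in that line after the second-to-last epoch or arrived later. So the class contributes at most $3\lambda_kT$.

Summing over all classes gives $\mathbf EQ(t)\le102\lambda T$. $\square$

## 6. Discussion and Open Questions

We have determined the optimal heavy-traffic order of bin packing with queues, for uniform sizes and in the worst case over distributions. Theorem 4 can also be read as a trade-off between bins and inventory. Taking $\lambda=1/(b(F)+\delta)$ shows that $\delta$ extra bins per item suffice to keep the expected stock at $O(\delta^{-1}\log(2+1/\delta))$ items, whatever the distribution.

**Open Questions**

1. **Oblivious policies:** Algorithm 2 uses $F$ and $\lambda$ to define its columns and template, whereas the algorithm of Gupta and Radovanović needs no distributional information. Can the same bound be achieved by a policy that looks only at the items currently waiting?
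2. **When is the logarithm needed?** Finitely supported distributions have queues of order $h$, while the uniform distribution has order $h\log h$. Which distributions have which order, and do intermediate orders occur?
3. **The leading constant:** We have not tried to optimize $C$, and it is large. For uniform sizes, does the optimal queue size divided by $h\log h$ converge?
4. **Random service times:** In many computing systems, items occupy a server for random durations. Does the same order hold there, with or without preemption?

## Appendix A. Proofs

### A.1. Proof of Lemma 1

Write $u=u_\mu(s)$ and $\psi=\log(u/2)$. Primes denote derivatives in $s$. The vector $\psi$ and its derivatives decay exponentially, so the integrations by parts below have no boundary terms at infinity.

**An energy bound.** Let $G(s)=\sum_y\psi_y(s)$. We have $u''=D^2u$, that is, $u''_y=2u_y-u_{y-1}-u_{y+1}$. Hence
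$$G''=\sum_y\frac{u_y''}{u_y}-\|\psi'\|^2=-\sum_y\big(2\cosh((\partial\psi)_y)-2\big)-\|\psi'\|^2\le-\|\partial\psi\|^2-\|\psi'\|^2 .$$
Multiply by $s$ and integrate. Since $u_y(0)\ge1$ for all $y$,
$$\int_0^\infty s\big(\|\partial\psi\|^2+\|\psi'\|^2\big)\,ds\le-\int_0^\infty sG''\,ds=-G(0)\le n\log2. \tag{9}$$

**Duality.** Fix $f\in\mathbb R^n$ and let $v=P_sf$. Then $\|\partial^{\mathsf T}v\|=\|Dv\|=\|v'\|$. For every $d>0$ we have $\int_0^\infty2sd^2e^{-2sd}\,ds=1/2$. Expanding $f$ in eigenvectors of $D$ therefore gives
$$\int_0^\infty s\big(\|\partial^{\mathsf T}v\|^2+\|v'\|^2\big)\,ds\le\tfrac12\|f\|^2. \tag{10}$$
The matrix $P_s$ is symmetric and commutes with $\partial$. Integrating by parts in $s$,
$$\langle\partial\nabla R(\mu),f\rangle=m\int_0^\infty\langle\partial\psi,v\rangle\,ds=-m\int_0^\infty s\big(\langle\psi',\partial^{\mathsf T}v\rangle+\langle\partial\psi,v'\rangle\big)\,ds .$$
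By the Cauchy–Schwarz inequality, (9) and (10), this is at most $m\sqrt{(n\log2)/2}\,\|f\|\le m\sqrt n\,\|f\|$. $\square$

### A.2. Proof of Lemma 2

Let $\mu$ be the maximizer at $c$, and write $\sigma=\sigma^U$. Fix $\nu\in\Delta$, and put $u=u_\mu(s)$ and $\bar u=u_\nu(s)$. The Bregman divergence of $R$ is
$$\mathrm{Div}(\nu,\mu)=R(\nu)-R(\mu)-\langle\nabla R(\mu),\nu-\mu\rangle=\frac mn\int_0^\infty\sum_y\Big(\bar u_y\log\frac{\bar u_y}{u_y}-\bar u_y+u_y\Big)ds .$$
Optimality of $\mu$ gives $\langle\nu-\mu,\,c-\nabla R(\mu)\rangle\le0$. Therefore
$$\langle\nu,c+\sigma\rangle-R(\nu)\le\mathcal L(c)+\langle\mu,\sigma\rangle+\big[\langle\nu-\mu,\sigma\rangle-\mathrm{Div}(\nu,\mu)\big]. \tag{11}$$

**Spreading the arrival over scales.** Define $\theta(s)=(2/m)DP_s\sigma$. Then $m\int_0^\infty P_s\theta(s)\,ds$ is $\sigma$ minus a constant vector. Since $\nu-\mu$ sums to zero and $\bar u-u=nP_s(\nu-\mu)$,
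$$\langle\nu-\mu,\sigma\rangle=\frac mn\int_0^\infty\langle\bar u-u,\theta\rangle\,ds .$$

Use the Fourier transform $\hat f(j)=\sum_yf_ye^{-2\pi\mathrm i jy/n}$. By (1), $|\hat\sigma(j)|=1/d_j$ for $j\ne0$. Thus $\hat\theta(0)=0$, and $|\hat\theta(j)|=(2/m)e^{-sd_j}$ for $j\neq0$. Fourier inversion gives $\|\theta\|_\infty\le2/m\le1$. Parseval's identity and the bound $d_j\ge4\min\{j,n-j\}/n$ give
$$\int_0^\infty\|\theta\|^2ds=\frac{2}{nm^2}\sum_{j=1}^{n-1}\frac1{d_j}\le\frac{1+\log n}{m^2}=\frac1m. \tag{12}$$

**The second-order term.** For $\alpha,\beta>0$ and $|\vartheta|\le1$, maximizing over $\alpha$ shows that
$$(\alpha-\beta)\vartheta-\Big(\alpha\log\frac\alpha\beta-\alpha+\beta\Big)\le\beta\,(e^\vartheta-1-\vartheta)\le\beta\vartheta^2 .$$
So the bracket in (11) is at most $\frac mn\int_0^\infty\sum_yu_y\theta_y^2\,ds$, which does not depend on $\nu$. Maximizing over $\nu$, we obtain
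$$\mathcal L(c+\sigma)\le\mathcal L(c)+\langle\mu,\sigma\rangle+\frac mn\int_0^\infty\sum_yu_y\theta_y^2\,ds .$$

Now average over $U$. The linear term has mean zero by (1). Changing $U$ rotates $\sigma$ up to an additive constant, which $D$ annihilates. So $\theta$ is a uniformly random rotation of a fixed vector, and $\mathbf E\theta_y^2=\|\theta\|^2/n$ for every $y$. The vector $u$ does not depend on $U$, and its entries sum to $2n$. By (12), the last term has expectation at most $\frac mn\cdot2\cdot\frac1m=\frac2n$. $\square$

### A.3. Proof of Theorem 3

**Part (a).** Group the rounds into blocks of $g$. Let $W_p$ and $\mathcal L_p$ be the values at the end of block $p$.

Within a block, $\mathcal L$ changes in $ng$ steps, one for each vector $\sigma^U$. By (1), (2) and Lemma 2, each change lies in $[-1,1]$ and has conditional mean at most $2/n$. Let $\xi_p$ be the sum over block $p$ of these changes minus their conditional means. Hoeffding's lemma gives
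$$\mathcal L_p-\mathcal L_{p-1}\le2g+\xi_p,\qquad \mathbf E\big[e^{\xi_p/n}\mid\text{blocks }1,\dots,p-1\big]\le e^{g/(2n)}.$$

Consider a marked pair formed in blocks $r+1,\dots,p$. It contains an object that was either unpaired at the end of block $r$ or marked during these blocks. Each shift across edge $n$ marks at most one object. By Theorem 2(a) and (2), the number of such pairs is at most
$$Mn+W_p-W_r\le2Mn+\mathcal L_p-\mathcal L_r\le2Mn+\sum_{i=r+1}^p(2g+\xi_i).$$

The length of the line after block $p$ is the maximum, over $0\le r\le p$, of its input in blocks $r+1,\dots,p$ minus $3g(p-r)$. It is therefore at most $2Mn+Z_p$, where $Z_0=0$ and $Z_p=(Z_{p-1}+\xi_p-g)^+$. We have
$$\mathbf Ee^{Z_p/n}\le1+e^{-g/(2n)}\,\mathbf Ee^{Z_{p-1}/n}.$$
By induction, $\mathbf Ee^{Z_p/n}\le(1-e^{-g/(2n)})^{-1}\le1+2n$. Jensen's inequality gives $\mathbf EZ_p\le n\log(1+2n)\le Mn$, which proves (a).

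**Parts (b) and (c).** The position of a slot, counted from the front of its line, never increases. Indeed, a slot changes column only in a shift with $x_{y+1}<x_y\le0$. It then moves from position $|x_{y+1}|$ to position $|x_y|+1\le|x_{y+1}|$, and no other slot changes position.

Consider the slot created in column $y$ in round $\tau$. Its initial position is at most $j_y=|x_y|+1$, where $x$ is the state at the end of round $\tau-1$. In each later round, the column that holds it receives an arriving item with conditional probability $1-(1-1/n)^n\ge1/2$. When this happens, the slot is paired or moves forward.

Call the slot *slow at age $a$* if $j_y\le a/4$ and it is unpaired at age $a$. By Hoeffding's inequality,
$$\Pr(\text{slow at age }a)\le\Pr\big(\mathrm{Bin}(a,\tfrac12)<a/4\big)\le e^{-a/8}. \tag{13}$$
By Theorem 2(a), $\sum_yj_y^2\le(M+1)^2n\le2M^2n$. Hence, on every sample path,
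$$\#\{y:\ j_y>a/4\}\le32M^2n/a^2. \tag{14}$$

By Theorem 2(b) and (14), each fixed column satisfies $\Pr(j_y>a/4)\le32M^2/a^2$. Also $a^2e^{-a/8}<35\le4M^2$. Adding (13) proves (b).

For (c), fix the end of a round. Let $Y$ count the unpaired slots of age at least $g$ that are slow at their current age. By (14), the other unpaired slots of age at least $g$ number at most
$$\sum_{a\ge g}\frac{32M^2n}{a^2}\le\frac{64M^2n}{g}.$$
By (13), $\mathbf EY\le n\sum_{a\ge g}e^{-a/8}\le9ne^{-g/8}$. By Theorem 2(a), $Y\le Mn$. Therefore $\mathbf EY^3\le9M^2n^3e^{-g/8}$. $\square$

### A.4. Proof of Lemma 3

Let $\Gamma=\sum_{k\ge0}g_k2^{-k}$. The definition of $g_k$ gives $\Gamma=O(\log T)$, with an absolute implied constant.

**Spare slots.** Their capacities are powers of $1/2$ with total $3\Gamma$. If we pack them in decreasing order, each bin is exactly full before the next is opened. Thus $H_2\le3\Gamma+1$.

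**Main slots.** Set aside the slots of the top three columns of each heavy class. Their total capacity is at most $3\Gamma$, so Next Fit packs them in at most $6\Gamma+1$ bins. Let $I$ be the list of the remaining main slots. We claim that $\mathrm{LP}(I)\le\rho T$.

By linear programming duality, there are weights $w\ge0$ on the capacities in $I$ such that every pattern has weight at most $1$ and $I$ has total weight $\mathrm{LP}(I)$. For $v\in(0,1]$, define
$$\bar w(v)=\max\{w(v'):\ v'\le v,\ v'\text{ a capacity in }I\},$$
with $\bar w(v)=0$ if there is no such $v'$. This function is nondecreasing, and $\bar w\ge w$ on $I$.

Any items that fit in one bin have total $\bar w$-weight at most $1$. To see this, discard the items of weight zero and replace each other item by its maximizing $v'$; the result is a pattern. Hence $\mathrm{OPT}(S_1,\dots,S_N)\ge\sum_i\bar w(S_i)$, and so $\mathbf E\bar w(S_1)\le b(F)$.

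Fix a heavy class $k$, and write $n=n_k$ and $f=\bar w\circ q_k$. If $n=3$, the class contributes nothing to $I$. Suppose $n>3$. The function $f$ is nonnegative and nondecreasing, and $\lambda_kT\ge(n-2)g_k$. Therefore
$$\lambda_kT\int_0^1f(v)\,dv\ \ge\ \frac{(n-2)g_k}{n}\sum_{y=1}^{n-1}f(y/n)\ \ge\ \frac{(n-2)(n-1)}{n(n-3)}\,g_k\sum_{y=1}^{n-3}f(y/n)\ \ge\ g_k\sum_{y=1}^{n-3}f(y/n).$$
The right side is at least the total weight of the class-$k$ slots in $I$. Summing over the heavy classes gives $\mathrm{LP}(I)\le\lambda T\,\mathbf E\bar w(S_1)\le\rho T$, as claimed.

By Fact 1, $H_1\le\rho T+C_0\log(2+T)+6\Gamma+1$. Both inequalities of the lemma follow for a large enough absolute constant $A$. $\square$

## Appendix B. An Exponential-Penalty Interpretation

This appendix is not used in the proofs. It shows how $\mathcal L$ is related to the exponential penalty of Gupta and Radovanović.

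The convex conjugate of $\varphi$ is $\vartheta\mapsto2e^\vartheta-2$. Apply the Fenchel–Young inequality at every column and every scale. This gives
$$\mathcal L(c)=\min\Big\{\alpha+\frac mn\int_0^\infty\sum_y\big(2e^{\theta_y(s)}-2-\theta_y(s)\big)\,ds\ :\ J\ge0,\ \ c+J=\alpha\mathbf 1+m\int_0^\infty P_s\theta(s)\,ds\Big\}.$$
The minimum is over $\alpha\in\mathbb R$, $J\in\mathbb R^n$, and continuous, exponentially decaying functions $\theta$. It is attained at $\theta=\log(u_\mu/2)$, with $\mu$ and $J$ as in Algorithm 1.

The algorithm thus chooses its shifts $J$ greedily, to minimize an objective term plus an exponential penalty. Gupta and Radovanović use one exponential for each bin level. Here the imbalance is first decomposed over scales, and there is one exponential for each position and each scale. This change reduces the stock from order $h^2$ to order $h\log h$.
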